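\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\E{\mathbb{E}}\def\Z{\mathbb{Z}}\def\R{\mathbb{R}}\def\T{\mathbb{T}}\def\F{\mathbb{F}}
\def\cI{\mathcal{I}}\def\cP{\mathcal{P}}\def\cN{\mathcal{N}}\def\cF{\mathcal{F}}
\def\fg{\mathfrak{g}}\def\fp{\mathfrak{p}}
\newcommand{\ud}{\,\mathrm{d}}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}

\begin{document}
\title[Removal in compact groups and nilmanifolds]{On removal lemmas for compact groups and nilmanifolds, and their equivalence with simplex removal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11B30, 22C05, 05C65; Secondary 22E25, 37A15}
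\keywords{Removal lemmas, compact groups, nilmanifolds, hypergraphs, polynomial progressions}

\begin{abstract}
We prove a removal lemma for every closed subgroup of a product of $m$ compact groups, abelian or not, extending theorems of Candela, Szegedy and Vena and of Vena. The dependence of $\delta$ on $\epsilon$ involves only $m$. Up to a factor $2m$ in $\epsilon$ it is that of the simplex removal lemma for $(m-1)$-uniform hypergraphs, and we show that this is optimal already for integer matrices on the circle. The result is deduced from a removal lemma for invariant sets of measure-preserving group actions. That lemma also gives removal on every Leibman nilmanifold, with the same constant, which answers a question of Candela, Szegedy and Vena. As an application we obtain a removal lemma for polynomial progressions in $\Z_p$.
\end{abstract}
\maketitle

\section{Introduction}

An arithmetic removal lemma says that if some sets contain a small proportion of the configurations of a given type, then a small deletion leaves them with none. Green \cite{Gr} proved such a lemma for one equation on a finite abelian group, and Kr\'al', Serra and Vena \cite{KSV1} gave a proof that also works in finite non-abelian groups. Systems of equations were then treated over finite fields \cite{KSV2,Sh}, over finite abelian groups under a coprimality condition \cite{KSV3}, and over the circle \cite{CS1}. Candela, Szegedy and Vena reached all compact abelian groups. In their theorem, $d_r(M)$ is the greatest common divisor of the $r\times r$ minors of $M$, and $\ker_G M=\{x\in G^m:Mx=0\}$. Throughout, groups are Hausdorff, and $\mu_X$ is the invariant probability measure on a compact group or homogeneous space $X$.

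\begin{theorem}[{\cite[Theorem 1.3]{CSV}}]\label{thm:CSV}
Given $M\in\Z^{r\times m}$ with $d_r(M)=1$ and $\epsilon>0$, there is $\delta=\delta(\epsilon,M)>0$ with the following property. Whenever Borel subsets $A_1,\dots,A_m$ of a compact abelian group $G$ satisfy $\mu_{\ker_G M}(\ker_G M\cap\prod_i A_i)\le\delta$, one can delete a Borel set of measure at most $\epsilon$ from each $A_i$ so that no solution of $Mx=0$ remains.
\end{theorem}

Section 5 of \cite{CSV} proposes three extensions: to drop the condition $d_r(M)=1$, to make $\delta$ independent of the entries of $M$, and to prove an analogue for Leibman nilmanifolds. For \emph{finite abelian} groups the first two were achieved by Vena \cite[Theorems 2 and 4]{V1}, whose result covers every subgroup of a product of $m$ such groups, with $\delta=\delta(\epsilon,m)$. As noted in \cite{V1}, that proof passes through hypergraphs of large uniformity, at a cost in the bounds. Vena also announced an extension for integer systems on compact abelian groups in \cite{V2}, so we claim no priority for merely dropping the condition $d_r(M)=1$.

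In this paper we obtain all three extensions, we dispense with commutativity, and we identify the optimal $\delta$. The latter is expressed through the following function.

\begin{defn}\label{defn:Delta}
Let $m\ge2$. An \emph{$m$-system} $E$ consists of a product $V=V_1\times\cdots\times V_m$ of finite non-empty sets, together with sets $E_1,\dots,E_m\subset V$ such that membership of $E_i$ is independent of the $i$-th coordinate. Its \emph{density} is $\tau(E)=|\bigcap_iE_i|/|V|$. A \emph{cover} of $E$ is a tuple of sets $S_i\subset V$, with $S_i$ independent of the $i$-th coordinate, such that $\bigcap_iE_i\subset\bigcup_iS_i$. Its \emph{cost} is $\sum_i|S_i|/|V|$, and $\rho(E)$ denotes the least cost of a cover. For $0<\epsilon<1$ we set
\[
\Delta_m(\epsilon)=\inf\{\tau(E): E\text{ is an $m$-system with }\rho(E)>\epsilon\}.
\]
\end{defn}

An $m$-system is an $m$-partite $(m-1)$-uniform hypergraph, and $\tau(E)$ is its density of simplices. The simplex case of the hypergraph removal lemma \cite{Go,NRS,RS} (see \cite[Theorem 1.13]{Ta} for the partite form) is the statement that $\Delta_m(\epsilon)>0$. Our main result is the following.

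\begin{theorem}\label{thm:main}
Let $m\ge2$ and $0<\epsilon<1$. Let $H$ be a closed subgroup of a product $G_1\times\cdots\times G_m$ of compact groups, and let $G^{(i)}$ be its projection to $G_i$. If Borel sets $A_i\subset G_i$ satisfy
\[
\mu_H\big(H\cap (A_1\times\cdots\times A_m)\big)\le\Delta_m(\epsilon/2m),
\]
then there are Borel sets $R_i\subset A_i\cap G^{(i)}$ with $\sum_i\mu_{G^{(i)}}(R_i)\le\epsilon$ and $H\cap\prod_i(A_i\setminus R_i)=\emptyset$.
\end{theorem}

Since $\mu_{G_i}(R_i)\le\mu_{G^{(i)}}(R_i)$, taking $H=\ker_GM$ gives Theorem \ref{thm:CSV} for every integer matrix, with $\delta$ depending only on $\epsilon$ and $m$. The usual Szemer\'edi-type consequence takes the following form.

\begin{corollary}\label{cor:Sz}
Let $G$ be a compact group and let $H$ be a closed subgroup of $G^m$ containing the diagonal. Every Borel set $A\subset G$ with $\mu_G(A)\ge\alpha>0$ satisfies $\mu_H(H\cap A^m)>\Delta_m(\alpha/4m)$.
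\end{corollary}

The bound in Theorem \ref{thm:main} can be improved only in the factor $2m$, even in the setting of Theorem \ref{thm:CSV}.

\begin{theorem}\label{thm:sharp}
Let $m\ge3$, $0<\epsilon<1$ and $\delta>\Delta_m(\epsilon)$. There exist a matrix $M\in\Z^{r\times m}$ with $d_r(M)=1$, a compact abelian group $G$, and Borel sets $A_i\subset G$ with $\mu_{\ker_GM}(\ker_GM\cap\prod_iA_i)<\delta$, such that any Borel sets $R_i$ with $\ker_GM\cap\prod_i(A_i\setminus R_i)=\emptyset$ satisfy $\sum_i\mu_G(R_i)>\epsilon$. One can arrange either of the following:
\begin{enumerate}[(i)]
\item $G$ is the circle $\T=\R/\Z$;
\item $G$ is finite cyclic and $M(1,\dots,1)^T=0$.
\end{enumerate}
\end{theorem}

Thus the supremum of the admissible $\delta$ lies between $\Delta_m(\epsilon/2m)$ and $\Delta_m(\epsilon)$. In particular, a version of Theorem \ref{thm:CSV} that is uniform in the entries of $M$ is quantitatively equivalent to simplex removal. We prove nothing new about the size of $\Delta_m$ itself; for $m=3$ the theorem of Fox \cite{Fox} bounds $1/\Delta_3(\epsilon)$ by a tower of height $O(\log(1/\epsilon))$.

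The next result answers the third question from \cite{CSV}. The definitions are recalled in Section \ref{sec:nil}.

\begin{theorem}\label{thm:nil}
Let $G/\Gamma$ be a filtered nilmanifold, let $\Psi$ be a system of $m\ge2$ non-zero integer linear forms, and let $X\subset(G/\Gamma)^m$ be the associated Leibman nilmanifold. If $0<\epsilon<1$ and Borel sets $A_i\subset G/\Gamma$ satisfy $\mu_X(X\cap\prod_iA_i)\le\Delta_m(\epsilon/2m)$, then there are Borel sets $R_i\subset A_i$ with $\sum_i\mu_{G/\Gamma}(R_i)\le\epsilon$ and $X\cap\prod_i(A_i\setminus R_i)=\emptyset$.
\end{theorem}

The constant is independent of the dimension and step of $G$, of the filtration, and of the forms. This kind of uniformity allows removal on nilmanifolds to be combined with the inverse theorem for the Gowers norms, and it leads to a removal lemma for non-linear patterns. We know of no earlier result of this type for general polynomial progressions.

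\begin{theorem}\label{thm:poly}
For $m\ge2$ and $0<\epsilon<1$ there is $\delta=\delta(\epsilon,m)>0$ with the following property. Let $P_1,\dots,P_m\in\Z[y]$ have non-constant pairwise differences, let $p\ge p_0(\epsilon,P_1,\dots,P_m)$ be prime, and let $A_1,\dots,A_m\subset\Z_p$. If at most $\delta p^2$ pairs $(x,y)\in\Z_p^2$ satisfy $x+P_i(y)\in A_i$ for all $i$, then one can delete at most $\epsilon p$ elements in total from the sets $A_i$ so that no such pair remains.
\end{theorem}

Let us describe the method. The proofs in \cite{CSV,KSV3,V1} build a hypergraph from the matrix by a sequence of algebraic reductions. We use instead the kernels $K_i$ of the coordinate projections of $H$. These are normal subgroups, so the $i$-th coordinate of $k_1k_2\cdots k_mx$ does not depend on $k_i\in K_i$. Each $x\in H$ therefore gives an $m$-system with vertex classes $K_1,\dots,K_m$. We cover each of these systems and then average the covers.

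Two parts of this scheme come from earlier work. Encoding a configuration by a simplex goes back, for general patterns, to Solymosi \cite{So}. Making a removal set invariant by averaging and thresholding is the idea of Szegedy's symmetry-preserving removal lemma \cite{Sz}, which is also central in \cite{CSV}. Removal statements for invariant $\sigma$-algebras of commuting transformations appear in the work of Austin \cite{Au}.

Section \ref{sec:act} carries out the scheme for measure-preserving actions of arbitrary groups. In Section \ref{sec:hom} we specialize to homogeneous spaces and prove Theorem \ref{thm:main}. Theorems \ref{thm:nil}, \ref{thm:sharp} and \ref{thm:poly} are proved in Sections \ref{sec:nil}, \ref{sec:sharp} and \ref{sec:poly} respectively. Section \ref{sec:rem} discusses the limits of these results.

\section{A removal lemma for invariant sets of group actions}\label{sec:act}

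In this section $(X,\mu)$ is an arbitrary probability space, and all groups act on it by bimeasurable measure-preserving bijections. For such a group $L$, let $\cI(L)$ be the space of real $f\in L^2(\mu)$ such that $f\circ g=f$ almost everywhere, for each $g\in L$. A measurable set $B$ is \emph{$L$-invariant} if $1_B\in\cI(L)$. We write $[t]=\{1,\dots,t\}$.

\begin{defn}[Triangular sequence]
A sequence of groups $L_1,\dots,L_t$ acting on $X$ is \emph{triangular} if $f\circ g\in\cI(L_l)$ whenever $f\in\cI(L_l)$ and $g\in L_j$ with $j<l$.
\end{defn}

For example, this holds if the $L_l$ are normal subgroups of one group acting on $X$. The aim of the section is the following result.

\begin{theorem}\label{thm:act}
Let $L_1,\dots,L_t$ be triangular, let $[t]=I_1\sqcup\cdots\sqcup I_m$ with $m\ge2$, and let $0<\epsilon<1$. Call a set \emph{$i$-invariant} if it is $L_l$-invariant for every $l\in I_i$. Suppose that $B_i$ is $i$-invariant for each $i$, and that $\mu(\bigcap_iB_i)\le\Delta_m(\epsilon/2m)$. Then there are $i$-invariant sets $S_i$ with $\sum_i\mu(S_i)\le\epsilon$ and $\mu\big(\bigcap_i(B_i\setminus S_i)\big)=0$.
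\end{theorem}

\subsection{Two preliminary lemmas}
The first lemma gives a bound on $\rho(E)$ that can be averaged over a family of systems.

\begin{lemma}\label{lem:linear}
For every $m$-system $E$ and $0<\eta<1$ we have $\rho(E)\le\eta\big(1+\tau(E)/\Delta_m(\eta)\big)$.
\end{lemma}
\begin{proof}
Let $N=\lfloor\tau(E)/\Delta_m(\eta)\rfloor+1$. Enlarge $V_1$ to a set of size $N|V_1|$. Extend $E_1$ so that it remains independent of the first coordinate, and leave $E_2,\dots,E_m$ unchanged. The new system has density $\tau(E)/N<\Delta_m(\eta)$, so it has a cover of cost at most $\eta$. The restriction of this cover to $V$ is a cover of $E$ of cost at most $N\eta$.
\end{proof}

The second is the ergodic theorem of Alaoglu and Birkhoff \cite{AB}.

\begin{lemma}\label{lem:AB}
Let $\Pi$ be the orthogonal projection onto $\cI(L)$, let $f_1,\dots,f_n\in L^2(\mu)$, and let $\theta>0$. There is a finite non-empty multiset $W$ of elements of $L$ such that $\|\E_{g\in W}f_a\circ g-\Pi f_a\|_2\le\theta$ for all $a\in[n]$.
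\end{lemma}
\begin{proof}
The closed convex hull of the $L$-orbit of $(f_1,\dots,f_n)$ in $L^2(\mu)^n$ has a unique element of least norm, which is therefore invariant. Since $\Pi$, applied coordinatewise, is constant on the hull, this element is $(\Pi f_1,\dots,\Pi f_n)$. Approximate it by a convex combination with rational weights.
\end{proof}

\subsection{Averaging the covers}
\begin{proof}[Proof of Theorem \ref{thm:act}]
Put $\eta=\epsilon/2m$ and $B=\bigcap_iB_i$, and let $\Pi_l$ be the orthogonal projection onto $\cI(L_l)$. Let $\mathcal R$ be the set of $(r_1,\dots,r_m)\in L^2(\mu)^m$ such that
\[
0\le r_i\le1\ \text{ and }\ \sum_ir_i\ge1_B\ \text{ almost everywhere},\qquad\sum_i\int r_i\ud\mu\le2\eta.
\]
This set is closed, bounded and convex, hence weakly compact. We claim that for every finite set $\cF\subset L^2(\mu)$ and every $\theta>0$, some element of $\mathcal R$ satisfies
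\begin{equation}\label{eq:almost}
|\langle r_i,f-\Pi_lf\rangle|\le\theta\qquad\text{for all }f\in\cF,\ i\in[m],\ l\in I_i.
\end{equation}

The claim implies the theorem. Indeed, the conditions \eqref{eq:almost} define weakly closed subsets of $\mathcal R$ with the finite intersection property, so one element of $\mathcal R$ satisfies them all. For this element, $r_i\in\cI(L_l)$ whenever $l\in I_i$. The sets $S_i=\{r_i\ge1/m\}$ are then $i$-invariant and cover $B$ up to a null set, and $\sum_i\mu(S_i)\le2m\eta=\epsilon$ by Markov's inequality.

We now prove the claim. For $j<l$ and $g\in L_j$, the unitary map $f\mapsto f\circ g$ sends $\cI(L_l)$ onto itself, so it commutes with $\Pi_l$. By Lemma \ref{lem:AB} we can thus choose finite multisets $W_1\subset L_1,\dots,W_t\subset L_t$, in this order, such that
\begin{equation}\label{eq:choice}
\big\|\E_{g_l\in W_l}\,f\circ g_1\cdots g_l-(\Pi_lf)\circ g_1\cdots g_{l-1}\big\|_2\le\theta
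\end{equation}
for all $f\in\cF$ and $g_1\in W_1,\dots,g_{l-1}\in W_{l-1}$. Let $V_i=\prod_{l\in I_i}W_l$, and identify $V=\prod_iV_i$ with $\prod_lW_l$. For $v=(g_1,\dots,g_t)\in V$, let $T_v$ be the composition $g_1\cdots g_t$.

If $l\in I_i$ and $h\in\cI(L_l)$, then triangularity gives $h\circ g_1\cdots g_{l-1}\in\cI(L_l)$, and so
\begin{equation}\label{eq:drop}
h\circ T_v=h\circ g_1\cdots g_{l-1}g_{l+1}\cdots g_t\quad\text{almost everywhere}.
\end{equation}
Take $h=1_{B_i}$. As $V$ is finite, for all $x$ outside a null set the sets $E_i(x)=\{v\in V:T_vx\in B_i\}$ form an $m$-system $E(x)$. On the null set we let $E_i(x)=\emptyset$. Then $\int\tau(E(x))\ud\mu(x)=\mu(B)\le\Delta_m(\eta)$.

Fix a cover of least cost for each of the finitely many $m$-systems on $V$. Let $s_i(x,\cdot)$ be the indicator function of the $i$-th set in the cover of $E(x)$. Then $s_i(x,v)$ is measurable in $x$, and it does not depend on $g_l$ for $l\in I_i$. Define
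\[
r_i(y)=\E_{v\in V}\,s_i(T_v^{-1}y,v).
\]
For almost every $y\in B$ and every $v$, we have $v\in\bigcap_iE_i(T_v^{-1}y)$. Hence $\sum_ir_i\ge1_B$ almost everywhere. By Lemma \ref{lem:linear},
\[
\sum_i\int r_i\ud\mu=\int\rho(E(x))\ud\mu(x)\le\eta\big(1+\mu(B)/\Delta_m(\eta)\big)\le2\eta.
\]
So $(r_1,\dots,r_m)\in\mathcal R$. Finally, for $f\in\cF$ and $l\in I_i$,
\[
\langle r_i,f-\Pi_lf\rangle=\E_{v\in V}\int s_i(x,v)\,(f-\Pi_lf)(T_vx)\ud\mu(x).
\]
Average over $g_l$ first, which does not affect $s_i$. By \eqref{eq:drop} with $h=\Pi_lf$, the function $\E_{g_l}(f-\Pi_lf)\circ T_v$ is the function in \eqref{eq:choice} composed with $g_{l+1}\cdots g_t$. Its norm is thus at most $\theta$, and \eqref{eq:almost} follows.
\end{proof}

\section{Homogeneous spaces and subgroups of compact groups}\label{sec:hom}

Theorem \ref{thm:act} leaves a null set of configurations. On a homogeneous space this set can be eliminated too.

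\begin{defn}
A \emph{homogeneous system} consists of a locally compact group $H$, a closed subgroup $\Lambda$ such that $X=H/\Lambda$ has an invariant Radon probability measure, and closed subgroups $\Lambda_1,\dots,\Lambda_m\supset\Lambda$, with $m\ge2$. We write $X_i=H/\Lambda_i$, and $\pi_i:X\to X_i$ for the natural measure-preserving map. The system has the \emph{removal property} if, whenever $0<\epsilon<1$ and Borel sets $A_i\subset X_i$ satisfy $\mu_X(\bigcap_i\pi_i^{-1}A_i)\le\Delta_m(\epsilon/2m)$, there are Borel sets $R_i\subset A_i$ with $\sum_i\mu_{X_i}(R_i)\le\epsilon$ and $\bigcap_i\pi_i^{-1}(A_i\setminus R_i)=\emptyset$.
\end{defn}

We use standard facts on convolution; see \cite[Chapters 2 and 3]{Fol}. A \emph{bump} is a non-negative $\phi\in C_c(H)$ with left Haar integral 1. For a bounded Borel function $f$ on $X$, the function
\[
\phi*f(x)=\int_H\phi(u)f(u^{-1}x)\ud u
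\]
is continuous, and it represents the $L^2$-valued integral $\int\phi(u)\,f\circ u^{-1}\ud u$. It tends to $f$ in $L^2$ as the support of $\phi$ shrinks to the identity. Hence, given finitely many such functions on $X$ or on the $X_i$, there is a single sequence of bumps $\phi_n$ with $\phi_n*f\to f$ almost everywhere for each of them. Recall also that $\mu_X$ has full support.

Part (ii) of the next lemma plays the role of the density-point argument of Elek and Szegedy \cite{ES}.

\begin{lemma}\label{lem:smooth}
\begin{enumerate}[(i)]
\item Let $K$ be a normal subgroup of $H$. Every $K$-invariant Borel set $B\subset X$ agrees, up to a null set, with the preimage of a Borel subset of $H/\overline{K\Lambda}$.
\item If Borel sets $A_i\subset X_i$ satisfy $\mu_X(\bigcap_i\pi_i^{-1}A_i)=0$, then there are Borel null sets $N_i\subset A_i$ with $\bigcap_i\pi_i^{-1}(A_i\setminus N_i)=\emptyset$.
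\end{enumerate}
\end{lemma}
\begin{proof}
(i) By normality every translate of $1_B$ lies in $\cI(K)$, and hence so does $\phi*1_B$. Being continuous, $\phi*1_B$ is $K$-invariant everywhere. Since $hK=Kh$, the function $h\mapsto\phi*1_B(h\Lambda)$ is right-invariant under $K\Lambda$, and so under its closure. It thus descends to a continuous function on $H/\overline{K\Lambda}$. Choose $\phi_n$ with $\phi_n*1_B\to1_B$ almost everywhere, and take the set on which the descended functions tend to 1.

(ii) Choose $\phi_n$ with $\phi_n*1_{A_i}\to1_{A_i}$ almost everywhere on $X_i$ for every $i$. Let $N_i$ be the set of points of $A_i$ where this convergence fails. We have $\sum_i1_{A_i}\circ\pi_i\le m-1$ almost everywhere. Convolution commutes with composition with $\pi_i$, so $\sum_i(\phi_n*1_{A_i})\circ\pi_i\le m-1$ almost everywhere, and then everywhere by continuity. At a point of $\bigcap_i\pi_i^{-1}(A_i\setminus N_i)$ the left side would tend to $m$.
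\end{proof}

\begin{proposition}\label{prop:link}
Suppose that there are a triangular sequence acting on $X$ and a partition, as in Theorem \ref{thm:act}, such that for each $i$ the $i$-invariant sets are, up to null sets, exactly the preimages of Borel subsets of $X_i$. Then the system has the removal property.
\end{proposition}
\begin{proof}
Apply Theorem \ref{thm:act} to $B_i=\pi_i^{-1}A_i$, and write $S_i=\pi_i^{-1}R_i'$ up to a null set. Lemma \ref{lem:smooth}(ii), applied to the sets $A_i\setminus R_i'$, gives null sets $N_i$. Take $R_i=(A_i\cap R_i')\cup N_i$.
\end{proof}

\begin{theorem}\label{thm:hom}
A homogeneous system has the removal property if $\Lambda_i=\overline{K_i\Lambda}$ for some normal subgroups $K_1,\dots,K_m$ of $H$.
\end{theorem}
\begin{proof}
The sequence $K_1,\dots,K_m$ is triangular; take $I_i=\{i\}$. Since $K_i$ is normal and contained in $\Lambda_i$, it acts trivially on $X_i$, so preimages from $X_i$ are $K_i$-invariant. The converse is Lemma \ref{lem:smooth}(i). Now apply Proposition \ref{prop:link}.
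\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:hom} with $\Lambda$ trivial and $K_i$ the kernel of the projection $H\to G_i$. Then $X_i\cong G^{(i)}$, and we use the sets $A_i\cap G^{(i)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Sz}]
If the conclusion fails, Theorem \ref{thm:main} applies with $\epsilon=\alpha/2$ and all $A_i=A$. Here $G^{(i)}=G$, so some $x\in A$ lies in no $R_i$. Then $(x,\dots,x)\in H\cap\prod_i(A\setminus R_i)$, a contradiction.
\end{proof}

The following case will be needed in Section \ref{sec:poly}.

\begin{corollary}\label{cor:diag}
Let $\Gamma$ be a closed subgroup of a locally compact group $G$. Let $H$ be a closed subgroup of $G^m$ containing the diagonal, such that $X=H/(H\cap\Gamma^m)$ has an invariant Radon probability measure. Then $X$, with its $m$ coordinate maps to $G/\Gamma$, has the removal property.
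\end{corollary}
\begin{proof}
Let $\Lambda_i=\{h\in H:h_i\in\Gamma\}$ and $K_i=\{h\in H:h_i=1\}$. The diagonal gives a continuous section of the $i$-th projection, so $H/\Lambda_i\cong G/\Gamma$. If $h\in\Lambda_i$ then $h\cdot(h_i,\dots,h_i)^{-1}\in K_i$. Hence $\Lambda_i=K_i(H\cap\Gamma^m)$, and Theorem \ref{thm:hom} applies.
\end{proof}

\begin{remark}
Theorem \ref{thm:hom} also covers the equation $x_1\cdots x_m=1$ in a compact group $G$, treated for finite $G$ in \cite{KSV1}. Let $H=G^m\times G$ act on $X=G^m$ by $(g,h)y=(g_iy_ih^{-1})_i$, and put $\pi_i(y)=y_iy_{i+1}^{-1}$, with indices modulo $m$. The fibres of $\pi_i$ are the orbits of the normal subgroup $\{(g,h):g_i=g_{i+1}=1\}$.
\end{remark}

\section{Removal on Leibman nilmanifolds}\label{sec:nil}

A \emph{nilmanifold} is a quotient $G/\Gamma$ of a connected, simply connected nilpotent Lie group by a lattice. It is \emph{filtered} if we are given closed connected rational subgroups $G=G_{(1)}\supset\cdots\supset G_{(s+1)}=\{1\}$ with $[G_{(j)},G_{(k)}]\subset G_{(j+k)}$. Let $\fg_j$ be the Lie algebra of $G_{(j)}$.

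Let $\Psi=(\psi_1,\dots,\psi_m)$, where $\psi_i(n)=a_i\cdot n$ and $a_i\in\Z^d\setminus\{0\}$. The \emph{Leibman group} $G^\Psi\le G^m$ \cite[Definition 1.10]{GT1} is the connected subgroup whose Lie algebra is spanned by the vectors
\[
(\psi_1(n)^j\xi,\dots,\psi_m(n)^j\xi),\qquad j\in[s],\ \xi\in\fg_j,\ n\in\Z^d.
\]
The \emph{Leibman nilmanifold} is $X=G^\Psi\Gamma^m/\Gamma^m$.

If the entries of some $a_i$ have a common factor, then the fibres of the $i$-th projection of $X$ can be disconnected, with a number of components that grows with $\dim G$. So Theorem \ref{thm:hom} does not suffice. We shall move between these components using a second, finite, group action.

\subsection{A group of polynomial maps}
Let $\fp_j$ be the space of homogeneous polynomial maps $\R^d\to\fg_j$ of degree $j$. Then $\fp=\bigoplus_{j=1}^s\fp_j$ is a nilpotent Lie algebra, and $\cP=\exp\fp$ is a group of maps $\R^d\to G$ under pointwise multiplication. The real homogeneous polynomials of degree $j$ are spanned by the functions $x\mapsto(n\cdot x)^j$ with $n\in\Z^d$. Hence $P\mapsto(P(a_1),\dots,P(a_m))$ is a homomorphism from $\cP$ onto $G^\Psi$.

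For a positive integer $n$, let $\Lambda(n)=\{P\in\cP:P(n\Z^d)\subset\Gamma\}$. Note that $\Lambda(n)\le\Lambda(n')$ if $n\mid n'$. The set $\log\Gamma$ lies between two additive lattices of $\fg_1$ \cite[\S5.4]{CG}, and the $\fg_j$ are rational. So $\log\Lambda(1)$ is discrete and spans $\fp$, and therefore $\Lambda(1)$ is a lattice in $\cP$ \cite[Theorem 2.1]{Ra}.

The automorphism $P\mapsto P(n\,\cdot)$ of $\cP$ maps $\Lambda(n)$ onto $\Lambda(1)$. It multiplies Haar measure by $n^w$, where $w=\sum_jj\dim\fp_j$. Consequently
\begin{equation}\label{eq:index}
[\Lambda(n):\Lambda(1)]=n^w.
\end{equation}
We write $Y_n=\cP/\Lambda(n)$ and $Y=Y_1$.

\begin{lemma}\label{lem:cyclic}
For each positive integer $N$, the cyclic group $C=\Z_{N^w}$ has an action on $Y$ by measure-preserving Borel bijections with the following property. For every $n\mid N$, the orbits of the subgroup $C_n$ of order $n^w$ are the fibres of $Y\to Y_n$.
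\end{lemma}
\begin{proof}
Write $N=\prod_qq^{e_q}$ with $q$ prime, and put $\Theta_{q,k}=\Lambda(Nq^{k-e_q})$ for $0\le k\le e_q$. For fixed $q$ these groups form a chain ending at $\Lambda(N)$, with successive indices $q^w$ by \eqref{eq:index}. Labelling the cosets at successive levels by digits in base $q^w$, we obtain a bijection $\beta_q:\Lambda(N)/\Theta_{q,0}\to\Z_{q^{e_qw}}$. Under it, two cosets lie in the same coset of $\Theta_{q,k}$ exactly when their labels agree modulo $q^{(e_q-k)w}$.

Let $n=\prod_qq^{k_q}$ divide $N$. The group $\bigcap_q\Theta_{q,k_q}$ contains $\Lambda(n)$. Its index in $\Lambda(N)$ is divisible by $\prod_qq^{(e_q-k_q)w}=(N/n)^w$, so by \eqref{eq:index} it equals $\Lambda(n)$. The case $n=1$ shows that the $\beta_q$ combine to an injection $\beta:\Lambda(N)/\Lambda(1)\to C$, which is a bijection by counting. The general case shows that $\beta$ carries the cosets of $\Lambda(n)$ to the cosets of $C_n$.

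Let $\Omega$ be a Borel fundamental domain for $\cP/\Lambda(N)$. The map $(\omega,\lambda\Lambda(1))\mapsto\omega\lambda\Lambda(1)$ identifies $\Omega\times\Lambda(N)/\Lambda(1)$ with $Y$. As $\cP$ is unimodular, $\mu_Y$ corresponds to the product of normalized Haar measure on $\Omega$ with the uniform measure. Let $C$ act by translation on the second factor, through $\beta$.
\end{proof}

\subsection{Combining the two actions}
\begin{proof}[Proof of Theorem \ref{thm:nil}]
Define $\pi_i:Y\to G/\Gamma$ by $\pi_i(P\Lambda(1))=P(a_i)\Gamma$. The map $(\pi_1,\dots,\pi_m):Y\to X$ is equivariant and surjective, hence measure-preserving. So it suffices to prove the removal property for $Y$ with the maps $\pi_i$.

Let $n_i$ be the greatest common divisor of the entries of $a_i$, and let $K_i$ be the normal subgroup $\{P\in\cP:P(a_i)=1\}$. There is a linear form $\ell$ with $\ell(a_i)=1$ and $\ell(n_i\Z^d)\subset\Z$. For $g\in G$, the map $x\mapsto g^{\ell(x)}$ lies in $\cP$ and takes the value $g$ at $a_i$. It lies in $\Lambda(n_i)$ if $g\in\Gamma$. It follows that evaluation at $a_i$ maps $\cP$ onto $G$, and that
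\begin{equation}\label{eq:stab}
\{P\in\cP:P(a_i)\in\Gamma\}=K_i\Lambda(n_i).
\end{equation}
Thus $(Y,\pi_1,\dots,\pi_m)$ is a homogeneous system, and $\pi_i$ factors through $Y_{n_i}$.

Apply Lemma \ref{lem:cyclic} with $N=n_1\cdots n_m$, and consider the sequence
\[
K_1,\dots,K_m,C_{n_1},\dots,C_{n_m},\qquad\text{with }I_i=\{i,m+i\}.
\]
This sequence is triangular. Indeed, $\cP$ preserves $\cI(K_i)$ by normality. It preserves $\cI(C_{n_i})$ because this space consists of the functions lifted from $Y_{n_i}$. Finally, $C$ preserves $\cI(C_{n_i})$ because $C$ is abelian.

Up to null sets, the $i$-invariant sets are the preimages of the $K_i$-invariant Borel subsets of $Y_{n_i}$. By \eqref{eq:stab} and Lemma \ref{lem:smooth}(i) applied on $Y_{n_i}$, these are exactly the sets $\pi_i^{-1}A$ with $A\subset G/\Gamma$ Borel. Proposition \ref{prop:link} completes the proof.
\end{proof}

\section{Recovering simplex removal from linear systems}\label{sec:sharp}

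We prove Theorem \ref{thm:sharp} by encoding an arbitrary $m$-system through the Chinese remainder theorem. The first step is to adjust the sizes of the vertex classes.

\begin{lemma}\label{lem:primes}
If $\delta>\Delta_m(\epsilon)$, then there are distinct primes $q_1,\dots,q_m$ and an $m$-system $E$ on $\prod_j\Z_{q_j}$ with $\tau(E)<\delta$ and $\rho(E)>\epsilon$.
\end{lemma}
\begin{proof}
Take a system $E^0$ on $\prod_jV_j$ with $\tau(E^0)<\delta$ and $\rho(E^0)>\epsilon$. For large distinct primes $q_j$, choose maps $\Z_{q_j}\to V_j$ all of whose fibres have size $(1+o(1))q_j/|V_j|$, and let $E$ be the pullback of $E^0$. Then $\tau(E)=\tau(E^0)+o(1)$.

Choose a random point in each fibre, independently and uniformly. Restricting a cheapest cover of $E$ to the chosen points gives a cover of $E^0$, of expected cost at most $(1+o(1))\rho(E)$. Hence $\rho(E)>\epsilon$ once the primes are large.
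\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $E$ be given by Lemma \ref{lem:primes}. Put $N=q_1\cdots q_m$ and $N_i=N/q_i$, and identify $\prod_j\Z_{q_j}$ with $\Z_N$. A subset is independent of the $i$-th coordinate precisely when it is a union of residue classes modulo $N_i$.

If $L\le\Z^m$ has torsion-free quotient, let $M_L$ be the matrix of a surjection $\Z^m\to\Z^r$ with kernel $L$. Then $d_r(M_L)=1$, and $\ker_GM_L=L\otimes G$ for every abelian group $G$. In each of the two cases we parametrize the solutions as $x=x(n,u)$ with $n\in\Z_N$.

For (i), let $L=\Z(q_1,\dots,q_m)$. The solutions in $\T$ are the points $(q_1\theta,\dots,q_m\theta)$. Writing $\theta=(n+u)/N$ with $u\in[0,1)$, we have $x_i(n,u)=(n+u)/N_i$.

For (ii), let $G=\Z_N$, and let $L$ consist of the integer points in the rational span of $(1,\dots,1)$ and $(N_1,\dots,N_m)$. Modulo $q_j$ the solution space has dimension 2, so it is spanned by $(1,\dots,1)$ and the $j$-th basis vector. The solutions are thus parametrized bijectively by $(n,u)\in\Z_N^2$, where $x_i\equiv n\pmod{N_i}$ and $x_i\equiv u\pmod{q_i}$.

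In both cases, if $n$ and $u$ are independent and uniform, then $x(n,u)$ is Haar distributed on $\ker_GM_L$ and each $x_i(n,u)$ is Haar distributed on $G$. Moreover $x_i(n,u)$ depends only on $u$ and $n\bmod N_i$, and it determines $n\bmod N_i$. Let $A_i$ be the set of all $x_i(n,u)$ with $n\in E_i$. The solutions in $\prod_iA_i$ then have measure $\tau(E)<\delta$.

Suppose that deleting sets $R_i$ destroys all these solutions. Then for each $u$ the sets $\{n:x_i(n,u)\in R_i\}$ form a cover of $E$. Averaging its cost over $u$ gives $\sum_i\mu_G(R_i)\ge\rho(E)>\epsilon$.
\end{proof}

\section{Polynomial configurations in $\Z_p$}\label{sec:poly}

To prove Theorem \ref{thm:poly} we model the sets $A_i$ on a nilmanifold and apply Corollary \ref{cor:diag}. Periodic nilsequences were used in a similar way, for linear systems, by Candela and Sisask \cite{CS2}, and Lemma \ref{lem:orbit} below is a variant of their factorization of periodic sequences.

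A map $g:\Z^d\to G$ into a simply connected nilpotent Lie group has \emph{degree at most $D$} if $\log g$ is a polynomial of degree at most $D$. Such a map is a polynomial sequence in the sense of \cite{GT2}, for a rational filtration depending only on $G$ and $D$. Conversely, polynomial sequences for a fixed filtration have bounded degree. By the Baker--Campbell--Hausdorff formula, a product of two maps of bounded degree has bounded degree.

Fix $P_1,\dots,P_m$ as in the theorem. After translating the sets $A_i$ we may assume that $P_i(0)=0$. Write
\[
\Sigma(f_1,\dots,f_m)=\E_{x,y\in\Z_p}\prod_if_i(x+P_i(y)).
\]
We use three known results.

\begin{enumerate}[(A)]
\item \cite[Proposition 2.2]{Pe}. There are $s\ge2$ and $\beta>0$, depending on the $P_i$, such that $|\Sigma(f_1,\dots,f_m)|\le\min_i\|f_i\|_{U^s}^\beta+O(p^{-\beta})$ whenever all $|f_i|\le1$.
\item \cite[Theorem 1.4]{Ma}, the periodic form of the inverse theorem of \cite{GTZ}. If $f:\Z_p\to[-1,1]$ and $\|f\|_{U^s}\ge\kappa>0$, then $|\E_nf(n)F(g(n)\Gamma)|\ge c(s,\kappa)>0$ for some nilsequence with $g(\cdot)\Gamma$ $p$-periodic and $|F|\le1$. Here $G/\Gamma$ belongs to a finite list, and the list, the degree of $g$ and the Lipschitz constant of $F$ are bounded in terms of $s$ and $\kappa$.
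\item \cite[Theorem 8.6]{GT2}, for boxes with equal sides. Given $G/\Gamma$, $d$, $D$, $\kappa>0$ and a Lipschitz function $F$, there are a constant $C_0$ and a finite set $\Xi$ of non-zero continuous homomorphisms $\xi:G\to\R$ with $\xi(\Gamma)\subset\Z$, such that the following holds. If $g:\Z^d\to G$ has degree at most $D$ and $|\E_{n\in[N]^d}F(g(n)\Gamma)-\int F|>\kappa$, then for some $\xi\in\Xi$ all non-constant coefficients of $\xi\circ g$ in the binomial basis are within $C_0/N$ of integers.
\end{enumerate}

\subsection{Limits of periodic orbits}
Let $p_k\to\infty$ be primes. In this section, limits in $k$ are taken along a fixed non-principal ultrafilter, and ``most $k$'' refers to this ultrafilter. A \emph{periodic family} on $G/\Gamma$ is a sequence of maps $g_k:\Z^d\to G$ of uniformly bounded degree, such that $g_k(0)=1$ and $g_k(\cdot)\Gamma$ is $p_k$-periodic in each variable. It is \emph{equidistributed} if $\lim_k\E_{n\in\Z_{p_k}^d}F(g_k(n)\Gamma)=\int F\ud\mu_{G/\Gamma}$ for every continuous $F$.

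\begin{lemma}\label{lem:orbit}
For every periodic family $(g_k)$ on $G/\Gamma$, there are a closed connected rational subgroup $H\le G$ and an equidistributed periodic family $(h_k)$ on $H/(H\cap\Gamma)$ such that $g_k(\cdot)\Gamma=h_k(\cdot)\Gamma$ for most $k$.
\end{lemma}
\begin{proof}
We use induction on $\dim G$. If $(g_k)$ is equidistributed, take $H=G$. Otherwise there are a Lipschitz function $F$ and $\kappa>0$ such that, for most $k$, the hypothesis of (C) holds with $N$ any multiple of $p_k$. Letting $N\to\infty$, we find $\xi\in\Xi$ such that $\xi\circ g_k$ is integer-valued. As $\Xi$ is finite, one $\xi$ serves for most $k$.

Write $\xi(\Gamma)=q\Z$ with $q\ge1$, and put $\xi'=\xi/q$. Modulo 1, the polynomial $\xi'\circ g_k$ has period $p_k$ in each variable. It also has period $qD!$, where $D$ bounds the degrees, because $D!\,\xi\circ g_k$ has integer coefficients. For large $k$ these periods are coprime, so $\xi'\circ g_k$ is integer-valued.

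Choose $\gamma\in\Gamma$ with $\xi'(\gamma)=1$. The maps $g_k'(n)=g_k(n)\gamma^{-\xi'(g_k(n))}$ have bounded degree and satisfy $g_k'(n)\Gamma=g_k(n)\Gamma$. They take values in $\ker\xi'$, a closed connected rational subgroup of smaller dimension. Set $g'_k=1$ for the remaining $k$, and apply the induction hypothesis.
\end{proof}

\subsection{Transferring the removal sets}
\begin{proof}[Proof of Theorem \ref{thm:poly}]
Put $\eta=\epsilon/5m$ and $\delta=\frac12\eta^m\Delta_m(\eta/2m)$. Suppose that the conclusion fails for primes $p_k\to\infty$ and sets $A_{i,k}\subset\Z_{p_k}$. For uniformly bounded sequences $u=(u_k)$, $v=(v_k)$ of real functions on $\Z_{p_k}$, set $\langle u,v\rangle=\lim_k\E\,u_kv_k$ and $\|u\|^2=\langle u,u\rangle$. Let $f_i=(1_{A_{i,k}})_k$.

\emph{Step 1: a model on a nilmanifold.} Let $\cN$ be the set of sequences $u_k(n)=F(g_k(n)\Gamma)$, where $G/\Gamma$ is any nilmanifold, $F$ is continuous and real, and $(g_k)$ is a periodic family in one variable. Taking products of nilmanifolds shows that $\cN$ is a vector space. It is also closed under composition with continuous functions.

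Given $0<\theta\le\eta$, choose $u_i\in\cN$ with $\|f_i-u_i\|^2\le\inf_{u\in\cN}\|f_i-u\|^2+\theta^2$. By truncation we may assume that $u_i$ is defined by a function with values in $[0,1]$. Comparing $u_i$ with $u_i+tv$ for $t\in\R$ gives
\begin{equation}\label{eq:orth}
|\langle f_i-u_i,v\rangle|\le\theta\|v\|\qquad\text{for all }v\in\cN.
\end{equation}

Suppose that $\lim_k\|f_{i,k}-u_{i,k}\|_{U^s}>\kappa$. Then (B) provides nilsequences $F_k(g_k(\cdot)\Gamma)$, which lie on the same nilmanifold for most $k$. Write $g_k(0)=b_k\gamma_k$, with $\gamma_k\in\Gamma$ and $b_k$ in a fixed compact set. Replace $g_k$ by $b_k^{-1}g_k\gamma_k^{-1}$ and $F_k$ by $F_k(b_k\,\cdot)$. The new $F_k$ are equicontinuous, so they converge uniformly along the ultrafilter. Taking a real or imaginary part, we obtain $v\in\cN$ with $\|v\|\le1$ and $|\langle f_i-u_i,v\rangle|\ge c(s,\kappa)/2$. This contradicts \eqref{eq:orth} if $\theta<c(s,\kappa)/2$.

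Hence, by (A) and multilinearity, we can fix $\theta$ so small that
\begin{equation}\label{eq:count}
\lim_k\Sigma(u_{1,k},\dots,u_{m,k})\le2\delta.
\end{equation}
Taking a product and using Lemma \ref{lem:orbit}, we may write $u_{i,k}(n)=F_i(g_k(n)\Gamma)$ for most $k$. Here $(g_k)$ is a single equidistributed periodic family on a nilmanifold $G/\Gamma$, and $F_i:G/\Gamma\to[0,1]$ is continuous.

\emph{Step 2: the space of configurations.} The maps $(x,y)\mapsto(g_k(x+P_i(y)))_{i\in[m]}$ form a periodic family on $(G/\Gamma)^m$. By Lemma \ref{lem:orbit}, their orbits equidistribute in a compact set $X=H\Gamma^m/\Gamma^m$, with $H\le G^m$ closed, connected and rational. For most $k$ they are contained in $X$.

Taking $y=0$ and using the equidistribution of $(g_k)$, we see that $X$ contains the diagonal of $(G/\Gamma)^m$. So any one-parameter subgroup of the diagonal of $G^m$ lies in the countable union $\bigcup_{\gamma\in\Gamma^m}H\gamma$. If it is non-trivial, two distinct elements of it lie in the same coset, so it meets $H$ non-trivially. It is then contained in $H$, since $\log H$ is a subspace. Thus $H$ contains the diagonal, and Corollary \ref{cor:diag} applies to $X$.

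\emph{Step 3: removal.} By \eqref{eq:count} we have $\int_X\prod_iF_i(x_i)\ud\mu_X(x)\le2\delta$. The compact set $Z=X\cap\prod_i\{F_i\ge\eta\}$ therefore has measure at most $2\delta/\eta^m=\Delta_m(\eta/2m)$. By Corollary \ref{cor:diag} and outer regularity, there are open sets $U_i\subset G/\Gamma$ of total measure at most $2\eta$ such that each $x\in Z$ has $x_i\in U_i$ for some $i$. By compactness of $Z$, the last property persists for some compact sets $D_i\subset U_i$.

Delete from $A_{i,k}$ every $n$ with $u_{i,k}(n)<\eta$ or $g_k(n)\Gamma\in D_i$. For most $k$ no pair $(x,y)$ survives, since it would give a point of $Z$ with $i$-th coordinate outside $D_i$ for every $i$.

By equidistribution, the second condition deletes a limiting proportion at most $\mu_{G/\Gamma}(U_i)$ of $\Z_{p_k}$. For the first condition, take a continuous $\chi:[0,1]\to[0,1]$ equal to 1 on $[0,\eta]$ and to 0 on $[2\eta,1]$. By \eqref{eq:orth}, the limiting proportion deleted is at most
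\[
\langle f_i,\chi(u_i)\rangle\le\langle u_i,\chi(u_i)\rangle+\theta\le3\eta.
\]
The total is at most $(3m+2)\eta<\epsilon$, which contradicts the choice of the sets $A_{i,k}$.
\end{proof}

\section{Remarks}\label{sec:rem}

The hypothesis on the subgroups $\Lambda_i$ in Theorem \ref{thm:hom} cannot be omitted, even for $m=2$ and finite metabelian $2$-groups. Let $n\ge2$ be a power of 2. Let $H$ act on the cube $\F_2^n$, generated by the even-weight translations and the cyclic shifts of coordinates. Then $H$ is transitive on the set $X$ of edges, and on the sets $X_1$ and $X_2$ of even and odd vertices. Let $A_1$ consist of the even vertices with first coordinate 0, and $A_2$ of the odd vertices with first coordinate 1. The edges joining $A_1$ to $A_2$ have measure $1/2n$. They form a perfect matching, however, so destroying them requires deleting total measure at least $1/2$.

The nilpotency class is unbounded in this example. It is natural to ask whether Theorem \ref{thm:act} holds without triangularity, with $\delta=\delta(\epsilon,m,s)$, when $t=m$ and the groups $L_1,\dots,L_m$ generate a nilpotent group of class at most $s$. We have not been able to decide this. The case $m=s=2$ would already settle a problem of Alon \cite{Al} which, as far as we know, is open: must a family $A$ of graphs on $[n]$ have density $o(1)$ if no two distinct members have a clique as their symmetric difference?

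To see the implication, let $X=\F_2^{\binom n2}\times\F_2^n$, and let $q(a)$ be the edge set of the clique on the support of $a\in\F_2^n$. Let $L_1$ consist of the maps $(x,a)\mapsto(x,a+b)$, and $L_2$ of the maps $(x,a)\mapsto(x+q(a)+q(a+b),a+b)$. Since $q(a)+q(a+b)$ is affine in $a$, these groups generate a group of class at most 2. The invariant sets $\{x\in A\}$ and $\{x+q(a)\in A\}$ meet only where $q(a)=0$, hence in measure at most $(n+1)2^{-n}$. Their intersection contains $A\times\{0\}$, and each orbit of either group has exactly one point with $a=0$. So any removal has total measure at least the density of $A$.

\end{document}
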